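# The Optimal Convergence Rate of the Parameter Server on Every Delay Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a parameter server can minimize a regularized sum of smooth convex functions when gradients arrive in an arbitrary order. The answer is given by a scalar clock, which the server can compute online from the delays and the workers' smoothness constants. We construct an accelerated incremental aggregated gradient method whose error decays as the inverse square of this clock, and exponentially in a companion clock under strong convexity. It needs no bound on the delays and takes one proximal step per arrival. For every individual delay sequence, we prove that no randomized first-order method does better, even if it knows the sequence in advance. The bounds agree up to universal constants, which appear in the exponent under strong convexity. In particular, if worker $n$ has smoothness constant $L_n$ and needs $T_n$ seconds per gradient, the optimal running time is governed by $(\sum_n L_nT_n^2)^{1/2}$.

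## I. Introduction

The purpose of asynchronous computation is to keep fast machines from waiting for slow ones. When the machines hold different data, it is not clear how much this can gain, since no other worker can supply the gradient that a straggler owes. In this paper, we settle the question for smooth convex losses and exact gradients. We consider

$$
\underset{x\in\mathbb R^d}{\text{minimize}}\quad P(x):=\sum_{n=1}^N f_n(x)+h(x), \tag{1}
$$

where worker $n$ holds the $L_n$-smooth loss $f_n$ and a master holds the regularizer $h$. Let $L=\sum_nL_n$.

Aytekin, Feyzmahdavian and Johansson [1] analyzed the proximal incremental aggregated gradient (PIAG) method in this architecture. For a $\mu$-strongly convex loss and delays of at most $\bar\tau$, their bound gives accuracy $\varepsilon$ after $O((\bar\tau+1)^2(L/\mu)\log(1/\varepsilon))$ iterations. Such a guarantee concerns one algorithm and the worst delay. We ask instead for the best that any algorithm can achieve on the delays that actually occur.

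Let $s_k^n$ be the index of the iterate at which the latest gradient of worker $n$, as of iteration $k$, was evaluated. Define two increasing sequences by $\theta_0=\rho_0=0$ and

$$
\sum_{n=1}^N L_n\big(\theta_k-\theta_{s_k^n}\big)^2=1,
\qquad
\sum_{n=1}^N L_n\sinh^2\big(\rho_k-\rho_{s_k^n}\big)=\mu . \tag{2}
$$

We prove the following for every delay sequence and every horizon $K$.

- For convex problems with $\|x_0-x^\star\|\le R$, the minimax objective error lies between $(R/(234\,\theta_K))^2$ and $(144R/\theta_K)^2$.
- For strongly convex problems with $L\ge2\mu$, the minimax ratio of final to initial error lies between $\frac12e^{-86\rho_K}$ and $\frac54e^{-\rho_K/6}$.

The upper bounds are attained by a deterministic method that knows nothing about future delays. The lower bounds hold, in sufficiently high dimension, for randomized methods that know all of them.

### A. Prior work

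Incremental aggregated gradient methods were introduced by Blatt, Hero and Gauchman [2], and linear rates were obtained in [1], [3]. The complexity of PIAG was later reduced to order $(\bar\tau+1)(L/\mu)\log(1/\varepsilon)$ [4], [5]. Mishchenko, Iutzeler and Malick [6] removed the delay bound by counting epochs in which all workers report. Wu *et al.* [7] adapted the step-size to observed delays by limiting the sum of step-sizes over the longest current delay. Their rule is a precursor of (2). None of these rates is accelerated.

For one function and a constant delay $\tau$, Arjevani, Shamir and Srebro [8] proved a lower bound of order $(\tau+1)\sqrt{L/\mu}\log(1/\varepsilon)$, which is attained by waiting for each gradient. Gürbüzbalaban *et al.* [9] recently matched it without waiting, up to logarithms, for a known constant delay and large condition numbers. Asynchronous acceleration is also known for randomized coordinate descent with bounded delays [10]. Lan and Ouyang [11] showed that two smooth components can be queried at different frequencies, each at its own accelerated rate. This is essentially our upper bound for two workers with known constant speeds. Zhang and Jaillet [12] studied primal-dual methods with several prescribed update rates.

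The closest minimax results are the time complexities of Tyurin and Richtárik [13] and Tyurin [14], [15]. These also cover gradient noise, and [14] allows arbitrary worker speeds. They prescribe only the smoothness of the sum. For convex problems with heterogeneous data, the noise-free term is then $T_{\max}\sqrt{LR^2/\varepsilon}$, where $T_{\max}$ is the time of the slowest worker [15]. A method that waits for everyone attains it; see also [16] on the near-optimality of synchronous methods. We show that this conclusion changes once each loss has its own smoothness bound, as in [1], even if all these bounds are equal.

We use several existing ideas. With one worker, our update is a form of the gradient extrapolation method of Lan and Zhou [17]. Our hard instances reveal coordinates gradually, as Nesterov's do [18], and are obtained from an auxiliary optimization problem, in the spirit of Drori and Taylor [19]. Randomized methods are handled by a random rotation [20] and an exposure argument related to the block Krylov reduction of Chewi *et al.* [21].

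## II. Notation

We use the Euclidean inner product and norm, and the Frobenius inner product for matrices. The standard basis vectors are $e_1,e_2,\dots$. We write $\mathcal N=\{1,\dots,N\}$, $t_+=\max\{t,0\}$ and

$$
D_n(u,x)=f_n(u)-f_n(x)-\langle\nabla f_n(x),u-x\rangle .
$$

If $f_n$ is convex with $L_n$-Lipschitz gradient, then $D_n(u,x)\ge\|\nabla f_n(u)-\nabla f_n(x)\|^2/(2L_n)$ [18, Theorem 2.1.5].

## III. Problem definition

We use the protocol of [1], with the data of each worker collected in one function. At iteration $k\ge1$, a nonempty set $\mathcal R_k\subseteq\mathcal N$ of workers report gradients. The master computes $x_k$ and sends it to these workers. All workers receive $x_0$, and the first iteration takes place when all have answered, so we set $\mathcal R_0=\mathcal R_1=\mathcal N$. The *schedule* $(\mathcal R_k)$ is otherwise arbitrary. In particular, a worker may stop reporting altogether.

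Set $s_0^n=r_0^n=0$ and

$$
(s_k^n,r_k^n)=\begin{cases}(r_{k-1}^n,\;k),& n\in\mathcal R_k,\\ (s_{k-1}^n,\;r_{k-1}^n),& n\notin\mathcal R_k.\end{cases}
$$

After iteration $k$, worker $n$ is processing $x_{r_k^n}$, and the master holds $g_k^n=\nabla f_n(x_{s_k^n})$. Let $g_k=\sum_ng_k^n$. We denote by $\mathcal J_k$ the list of the $2N$ pairs $(n,s_k^n)$ and $(n,r_k^n)$.

**Clocks.** To treat both equations in (2) at once, let $\varphi(t)$ be either $t^2$ or $\sinh^2(t)/\mu$. This function is even, convex and increasing on $[0,\infty)$, and $\varphi(ct)\le c^2\varphi(t)$ for $c\in[0,1]$. For a sequence $\sigma$, put

$$
\Lambda_k(\sigma)=\sum_nL_n\varphi(\sigma_k-\sigma_{s_k^n}).
$$

The *clock* $\gamma$, which stands for $\theta$ or $\rho$, is defined by $\gamma_0=0$, $\gamma_k>\gamma_{k-1}$ and $\Lambda_k(\gamma)=1$.

There is exactly one such $\gamma_k$. Indeed, substituting $\gamma_{k-1}$ for $\gamma_k$ gives a sum below one: it is zero for $k=1$, and for $k\ge2$ some $s_k^n$ has increased and none has decreased. Since $s_k^n\le k-1$, we also have

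$$
L\,\varphi(\gamma_k-\gamma_{k-1})\le1,\quad\text{with equality for }k=1. \tag{3}
$$

**Update.** The method uses weights $A_k>A_{k-1}$, parameters $M_k\ge M_{k-1}$ and a momentum vector $m_k$. Define

$$
a_k=A_k-A_{k-1},\qquad
\omega_k^{n,j}=\frac{2L_n(A_k-A_j)}{A_j},\qquad
\nu_k=M_k-\sum_{(n,j)\in\mathcal J_k}\omega_k^{n,j}(A_k-A_j).
$$

The master forms

$$
\begin{aligned}
v_k&=a_kg_k+\sum_{n\in\mathcal R_k}\big(A_{k-1}-A_{s_{k-1}^n}\big)\big(g_k^n-g_{k-1}^n\big),\\
\beta_k&=\nu_k+a_k\sum_{(n,j)\in\mathcal J_k}\omega_k^{n,j},\qquad
\hat m_k=\sum_{(n,j)\in\mathcal J_k}\omega_k^{n,j}\big(A_{k-1}x_{k-1}-A_jx_j\big),
\end{aligned} \tag{4}
$$

and takes the step

$$
\begin{aligned}
z_k&=\arg\min_z\Big\{\big\langle v_k+\hat m_k-m_{k-1}-(M_k-M_{k-1})x_{k-1},\,z\big\rangle+\tfrac{\beta_k}{2}\|z\|^2+a_kh(z)\Big\},\\
x_k&=(A_{k-1}x_{k-1}+a_kz_k)/A_k,\qquad m_k=\hat m_k+\beta_kz_k .
\end{aligned} \tag{5}
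$$

The second term of $v_k$ replaces an old gradient by the new one retroactively, over all the weight accumulated since the old one was requested. The master therefore never has to predict a delay.

We use one of two parameter rules. Both will be shown to give $\nu_k\ge0$, and hence $\beta_k>0$.

*Rule S (strongly convex problems).* Start with $z_0=x_0$ and $m_0=\mu x_0/4$, and use

$$
A_k=e^{\rho_k/4},\qquad M_k=\mu A_k/4\qquad(k\ge0). \tag{6}
$$

*Rule C (convex problems).* Let $M_k=1$ throughout, and let $x_1$ minimize

$$
\psi(x)=\sum_nf_n(x_0)+\langle g_1,x-x_0\rangle+L\|x-x_0\|^2+h(x).
$$

Restart after iteration 1, and subsequently after any iteration $k$ with $\theta_k\ge2\theta_b$, where $b$ is the latest restart. A *restart* at $b$ overwrites $A_j$ by $\theta_b^2/144^2$ for all $j\le b$, and sets $z_b=m_b=x_0$ and $\nu_b=1$. It keeps all iterates and gradients, and interrupts no worker. Until the next restart, use (4)–(5) with

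$$
A_j=\theta_b\big(\theta_b+72(\theta_j-\theta_b)_+\big)/144^2 . \tag{7}
$$

> **Algorithm 1: Master procedure**
>
> **Input:** $x_0$, $L_1,\dots,L_N$, $h$, and $\mu$ if Rule S is used.
>
> Send $x_0$ to all workers. For $k=1,2,\dots$:
> 1. Receive the reports of $\mathcal R_k$ and update $g_k^n$, $s_k^n$ and $r_k^n$.
> 2. Advance the clock by (2).
> 3. Compute $x_k$ according to Rule S or Rule C, and restart if required.
> 4. Send $x_k$ to the workers in $\mathcal R_k$.

> **Algorithm 2: Procedure for worker $n$**
>
> On receiving a point $x$, compute $\nabla f_n(x)$ and return it to the master.

The sums over $\mathcal J_k$ can be recovered from running sums of $L_n/A_j$, $L_nA_j$, $L_nx_j$ and $L_nA_jx_j$. The equations (2) are quadratic in $\theta_k$ and in $e^{2\rho_k}$, again with running sums as coefficients. An iteration thus costs one proximal step and $O(d|\mathcal R_k|)$ operations, with $O(Nd)$ memory, as for PIAG.

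Our assumptions are as follows. The third is needed only for Rule S.

- **A1)** Each $f_n$ is convex with $L_n$-Lipschitz gradient, where $L_n>0$.
- **A2)** The function $h$ is proper, closed and convex, $x_0\in\operatorname{dom}h$, and $P$ attains its minimum $P^\star$ at a point $x^\star$.
- **A3)** For some $\mu\in(0,L]$ and all $x$, we have $P(x)-P^\star\ge\frac\mu2\|x-x^\star\|^2$.

Assumption A3 holds whenever $\sum_nf_n$ is $\mu$-strongly convex.

## IV. Main result

We begin with a lemma on sequences, which lets us estimate the clock.

Fix $K\ge1$. For worker $n$, list the iterations in $[1,K]$ at which it reports, and append $K+1$. If $i<i'$ are consecutive in this list, we call $B=\{i,\dots,i'\}$ a *job* of worker $n$ and write $L_B=L_n$. Jobs of different workers are regarded as distinct. Given numbers $t_1\le\dots\le t_{K+1}$, the *length* of $B$ is $\ell_B=t_{i'}-t_i$.

**Lemma 1.** *Let $0=\sigma_0\le\dots\le\sigma_K$.*

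*(a) If $\Lambda_k(\sigma)\le1$ whenever $\sigma_k>\sigma_{k-1}$, then $\gamma_K\ge\sigma_K$.*

*(b) If $\Lambda_k(\sigma)\ge1$ for $k=1,\dots,K$, then $\gamma_K\le\sigma_K$.*

*(c) Let $t_1\le\dots\le t_{K+1}$ and $T=t_{K+1}-t_1$. If $\sum_BL_B\ell_B\varphi(2\ell_B)\le4T$, then $\gamma_K\ge3T/16$.*

*Proof.* For (a), suppose that $k$ is the first index with $\sigma_k>\gamma_k$. Then $\sigma_k>\sigma_{k-1}$, and $\sigma_k-\sigma_j>\gamma_k-\gamma_j>0$ for all $j<k$. Hence $\Lambda_k(\sigma)>1$, a contradiction. For (b), a first index with $\sigma_k<\gamma_k$ would likewise give $\Lambda_k(\sigma)<1$.

For (c), put $\sigma_k=t_{k+1}-t_1$ and $d_k=\sigma_k-\sigma_{k-1}$. Let $B^-$ be the job of the same worker that precedes $B$, where the first job is taken to be preceded by the last. Suppose that $B=\{i,\dots,i'\}$ belongs to worker $n$ and $i\le k<i'$. Then $s_k^n$ is zero if $B$ is the first job, and is the first index of $B^-$ otherwise. In both cases, $\sigma_k-\sigma_{s_k^n}\le\ell_B+\ell_{B^-}$. Convexity and the rearrangement inequality, applied to each worker, give

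$$
\sum_{k=1}^Kd_k\Lambda_k(\sigma)
\le\sum_BL_B\ell_B\,\frac{\varphi(2\ell_B)+\varphi(2\ell_{B^-})}2
\le\sum_BL_B\ell_B\varphi(2\ell_B)\le4T .
$$

Call $k$ good if $\Lambda_k(\sigma)\le16$. The increments $d_k$ at good indices sum to at least $3T/4$. Let $\sigma'_k$ be one quarter of the sum of $d_j$ over the good $j\le k$. This sequence increases only at good indices, where $\Lambda_k(\sigma')\le\Lambda_k(\sigma)/16\le1$. Part (a) gives $\gamma_K\ge\sigma_K'\ge3T/16$. ∎

Next, we construct a Lyapunov function. For $u\in\operatorname{dom}h$, let $X_j(u)=A_j(x_j-u)$ and

$$
\begin{aligned}
Q_k(u)&=\frac{\nu_k}2\|z_k-u\|^2+\sum_{(n,j)\in\mathcal J_k}\frac{L_n}{A_j}\|X_k(u)-X_j(u)\|^2,\\
V_k(u)&=\langle g_k,X_k(u)\rangle-\sum_nA_{s_k^n}D_n(u,x_{s_k^n})+A_k\big(h(x_k)-h(u)\big)+Q_k(u).
\end{aligned}
$$

The function $Q_k$ replaces the usual squared distance to $u$. It divides a total curvature $M_k$ among the stored and pending gradients according to their ages. By (4)–(5),

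$$
m_k=\nu_kz_k+\sum_{(n,j)\in\mathcal J_k}\omega_k^{n,j}(A_kx_k-A_jx_j),
$$

so differentiation gives

$$
\nabla Q_k(u)=M_ku-m_k . \tag{8}
$$

This identity also holds at the start of Rule S and after each restart of Rule C, where $Q_k(u)=\frac{M_k}2\|x_0-u\|^2$.

**Lemma 2.** *Assume A1–A2, $0<A_0\le\dots\le A_k$ and $\nu_k\ge0$. Then, for all $u\in\operatorname{dom}h$,*

$$
A_k\big(P(x_k)-P(u)\big)+\tfrac12Q_k(u)\le V_k(u). \tag{9}
$$

*If iteration $k$ applies (4)–(5) with $a_k>0$, $M_k\ge M_{k-1}$ and $\nu_{k-1}\ge0$, then also*

$$
V_k(u)\le V_{k-1}(u)+\frac{M_k-M_{k-1}}2\|x_{k-1}-u\|^2. \tag{10}
$$

*Proof.* Let $j\le i\le k$ and $\delta=\nabla f_n(x_i)-\nabla f_n(x_j)$. We have $D_n(u,x_i)\ge0$ and

$$
D_n(u,x_i)-D_n(u,x_j)=D_n(x_j,x_i)+\langle\delta,x_j-u\rangle .
$$

Since $A_i\ge A_j$, it follows that

$$
A_jD_n(u,x_j)-A_iD_n(u,x_i)\le-\langle\delta,X_j(u)\rangle-\frac{A_j}{2L_n}\|\delta\|^2. \tag{11}
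$$

Take $i=k$ and $j=s_k^n$. By (11) and Young's inequality,

$$
\begin{aligned}
A_k\big(f_n(x_k)-f_n(u)\big)&=\langle\nabla f_n(x_k),X_k(u)\rangle-A_kD_n(u,x_k)\\
&\le\langle g_k^n,X_k(u)\rangle-A_jD_n(u,x_j)+\frac{L_n}{2A_j}\|X_k(u)-X_j(u)\|^2 .
\end{aligned}
$$

The last terms sum over $n$ to at most $Q_k(u)/2$, which proves (9).

To prove (10), we bound the change in each part of $V_k$. For $n\in\mathcal R_k$, write $j_n=s_{k-1}^n$, $\delta_n=g_k^n-g_{k-1}^n$ and $p_n=X_{k-1}(z_k)-X_{j_n}(z_k)$. Then

$$
X_k(u)=X_{k-1}(u)+a_k(z_k-u),\qquad
X_{k-1}(u)-X_{j_n}(u)=p_n+(A_{k-1}-A_{j_n})(z_k-u).
$$

Apply (11) with $i=s_k^n$ and $j=j_n$. The change in the first two terms of $V_k$ is at most

$$
\begin{aligned}
&a_k\langle g_k,z_k-u\rangle+\sum_{n\in\mathcal R_k}\Big[\langle\delta_n,X_{k-1}(u)-X_{j_n}(u)\rangle-\frac{A_{j_n}}{2L_n}\|\delta_n\|^2\Big]\\
&\qquad\le\langle v_k,z_k-u\rangle+\Sigma,\qquad\text{where }\ \Sigma=\sum_{n\in\mathcal R_k}\frac{L_n}{2A_{j_n}}\|p_n\|^2 .
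\end{aligned} \tag{12}
$$

The optimality condition in (5) provides $\xi\in\partial h(z_k)$ with

$$
v_k+a_k\xi=m_{k-1}-m_k+(M_k-M_{k-1})x_{k-1}. \tag{13}
$$

By convexity, the change in the third term of $V_k$ is at most

$$
a_k\big(h(z_k)-h(u)\big)\le a_k\langle\xi,z_k-u\rangle. \tag{14}
$$

Finally, consider

$$
\Phi(u)=Q_k(u)-Q_{k-1}(u)-\frac{M_k-M_{k-1}}2\|x_{k-1}-u\|^2 .
$$

By (8) and (13), $\Phi$ is affine with gradient $v_k+a_k\xi$. It therefore suffices to evaluate it at $u=z_k$, where $X_k(z_k)=X_{k-1}(z_k)$.

The list $\mathcal J_k$ arises from $\mathcal J_{k-1}$ by replacing $(n,j_n)$ with $(n,k)$ for each $n\in\mathcal R_k$. At $u=z_k$, the common pairs cancel, the new pairs and the $\nu_k$ term vanish, and the removed pairs contribute $-2\Sigma$. The remaining terms are non-positive. Hence

$$
\Phi(u)\le-2\Sigma+\langle v_k+a_k\xi,u-z_k\rangle .
$$

Adding this to (12) and (14) proves (10). ∎

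The two convergence guarantees follow from Lemma 2.

**Theorem 1.** *Under A1–A3, on every schedule, the iterates of Algorithms 1 and 2 with Rule S satisfy*

$$
P(x_k)-P^\star\le\tfrac54\,e^{-\rho_k/6}\,\big(P(x_0)-P^\star\big)\qquad\text{for all }k\ge0 .
$$

*Proof.* By (6),

$$
\frac{(A_k-A_j)^2}{A_j}=4A_k\sinh^2\frac{\rho_k-\rho_j}8\le\frac{A_k}{16}\sinh^2(\rho_k-\rho_j).
$$

Each worker has two pairs in $\mathcal J_k$, both with $j\ge s_k^n$. Thus (2) gives $\sum_{\mathcal J_k}\omega_k^{n,j}(A_k-A_j)\le\mu A_k/4$, that is, $\nu_k\ge0$.

Write $V_k=V_k(x^\star)$. By (10), A3 and (9),

$$
V_k\le V_{k-1}+\frac{a_k}4\big(P(x_{k-1})-P^\star\big)\le\Big(1+\frac{a_k}{4A_{k-1}}\Big)V_{k-1}.
$$

Let $t=\rho_k-\rho_{k-1}$. From (3) and $\mu\le L$ we get $t\le1$, so $a_k/A_{k-1}=e^{t/4}-1\le t/3$. Consequently, $V_k\le e^{\rho_k/12}V_0$. Moreover,

$$
V_0=P(x_0)-P^\star+\tfrac\mu8\|x_0-x^\star\|^2\le\tfrac54\big(P(x_0)-P^\star\big).
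$$

Dividing (9) by $A_k=e^{\rho_k/4}$ completes the proof. ∎

**Theorem 2.** *Under A1–A2, on every schedule, the iterates of Algorithms 1 and 2 with Rule C satisfy*

$$
P(x_k)-P^\star\le\Big(\frac{144\,\|x_0-x^\star\|}{\theta_k}\Big)^2\qquad\text{for all }k\ge1 .
$$

*Proof.* Let $R=\|x_0-x^\star\|$, and evaluate $V_k$ and $Q_k$ at $x^\star$. We show by induction that

$$
V_k\le R^2\qquad\text{and}\qquad\|x_k-x^\star\|\le2R \tag{15}
$$

after every step (5) and after every restart. Immediately after a restart at $b$, all weights are equal, so

$$
V_b=\frac{\theta_b^2}{144^2}\,\mathcal E_b+\frac{R^2}2, \tag{16}
$$

where

$$
\mathcal E_b=\sum_n\big[f_n(x_{s_b^n})+\langle g_b^n,x_b-x_{s_b^n}\rangle\big]+h(x_b)-P^\star+\sum_{(n,j)\in\mathcal J_b}L_n\|x_b-x_j\|^2 .
$$

*The first iteration.* We have $\mathcal E_1=\psi(x_1)-P^\star\ge P(x_1)-P^\star\ge0$ and

$$
\psi(x_1)+L\|x_1-x^\star\|^2\le\psi(x^\star)\le P^\star+LR^2 .
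$$

Hence $\mathcal E_1\le LR^2$ and $\|x_1-x^\star\|\le R$. Since $\theta_1^2=1/L$, (16) gives (15).

*A step.* Let $b<k$ be the latest restart. By (7), $(A_k-A_j)^2/A_j\le(\theta_k-\theta_j)^2/4$, so (2) gives $\nu_k\ge0$. Lemma 2 now yields $V_k\le R^2$ and $Q_k\le2R^2$.

For $j<k$, put $\bar z_j=(A_kx_k-A_jx_j)/(A_k-A_j)$, and note that $\bar z_{k-1}=z_k$. Collecting the terms of $Q_k$ with the same $j$, we obtain

$$
Q_k=\tfrac12\sum_{j<k}\pi_j\|\bar z_j-x^\star\|^2,\qquad\pi_j\ge0,\qquad\sum_{j<k}\pi_j=M_k=1 .
$$

Thus $\|\bar z_j-x^\star\|\le2R$ for some $j<k$. The point $x_k$ is a convex combination of $x_j$ and $\bar z_j$, which proves (15).

*A restart.* By (3), $\theta_k-\theta_{k-1}\le\theta_1\le\theta_b$. Hence $t=\theta_k/\theta_b$ always lies in $[1,3]$, and $A_k=(72t-71)\theta_b^2/144^2$. If a restart follows iteration $k$, then $t\in[2,3]$ and $72t-71\ge16t^2$. The new weight $\theta_k^2/144^2$ is therefore at most $A_k/16$.

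With the quantities from before the restart, $x_k-x_j=(1-A_j/A_k)(\bar z_j-x_j)$. Since $A_j\le A_k$,

$$
A_k\sum_{(n,j)\in\mathcal J_k}L_n\|x_k-x_j\|^2\le\tfrac12\sum_{j<k}\pi_j\|\bar z_j-x_j\|^2\le2Q_k+4R^2 .
$$

Convexity and (9) then give

$$
A_k\mathcal E_k\le A_k\big(P(x_k)-P^\star\big)+2Q_k+4R^2\le4V_k+4R^2\le8R^2 .
$$

By (16), the restart preserves (15).

Finally, $72t-71\ge t^2$ on $[1,3]$, so $A_k\ge\theta_k^2/144^2$ at all times. The theorem follows from (9) and (15). ∎

**Remark 1.** Delays bounded by $\bar\tau$ in the sense of [1] mean that $k-s_k^n\le\bar\tau+1$. Lemma 1(a) then gives $\rho_k\ge k\operatorname{arsinh}(\sqrt{\mu/L})/(\bar\tau+1)$. Theorem 1 thus guarantees relative accuracy $\varepsilon\le1/2$ within $O((\bar\tau+1)\sqrt{L/\mu}\log(1/\varepsilon))$ iterations, without knowledge of $\bar\tau$. Under synchronous operation, both theorems have the order of Nesterov's rates [18].

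## V. A matching lower bound for every schedule

We now fix a schedule and allow the master to run any *first-order method*. It may send an arbitrary point to each worker in $\mathcal R_k$, and it receives the value and gradient of that worker's loss at the worker's next report. After iteration $K$, it outputs a point $\hat x$. All choices may depend measurably on earlier answers, on the entire schedule and on internal randomness.

**Theorem 3.** *Fix $L_1,\dots,L_N>0$, a schedule, $K\ge1$ and $R>0$. Let $d=2(K+1)^2(NK+1)$, $x_0=0$ and $h=0$. For every first-order method, each of the following holds for some quadratic losses on $\mathbb R^d$ that satisfy A1 and $\|x^\star\|=R$.*

*(a) For any given $\mu\in(0,L/2]$, the function $P$ is $\mu$-strongly convex and*

$$
\mathbb E\big[P(\hat x)-P^\star\big]\ge\tfrac12\,e^{-86\rho_K}\big(P(x_0)-P^\star\big).
$$

*(b) The error satisfies $\mathbb E[P(\hat x)-P^\star]\ge\big(R/(234\,\theta_K)\big)^2$.*

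The construction has one coordinate for each iteration and one rank-one term for each job. The term of a job couples the coordinates of the iterations that the job spans. We read off the coefficients from the multipliers of a convex program, which describes the fastest clock that could be run with hindsight.

Let $p=K+1$ and $E_k=\operatorname{span}\{e_1,\dots,e_k\}\subseteq\mathbb R^p$, with $E_0=\{0\}$.

**Lemma 3.** *If $0<\mu\le L/2$, there are symmetric $p\times p$ matrices $H_n$ with the following properties.*

*(i) $0\preceq H_n\preceq L_nI$, and $H:=\sum_nH_n\succeq\mu I$.*

*(ii) $H_nE_j\subseteq E_k$ whenever $0\le j<k\le K$ and $n\in\mathcal R_k$.*

*(iii) The matrix $G=H^{-1}$ satisfies $G_{1p}^2\ge e^{-86\rho_K}G_{11}G_{pp}$.*

*Proof.* Put $\lambda_B=L_B/4$ for each job $B$. In the real variables $y_1,\dots,y_p$ and $(c_B)$, consider

$$
\text{maximize }\ y_p-y_1\quad\text{subject to}\quad\sum_{B\ni j}\lambda_B\sinh^2(y_j-c_B)\le\mu,\quad j=1,\dots,p. \tag{17}
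$$

The program is convex, and zero is strictly feasible. It is invariant under a common shift of all variables. Every pair $\{j,j+1\}$ lies in a job, so the feasible points with $y_1=0$ form a compact set. Hence a maximizer $(y,c)$ and Lagrange multipliers $w_j\ge0$ exist.

*Step 1: the optimal value is at most $43\rho_K$.* Let $\varphi(t)=\sinh^2(t)/\mu$ and $\bar y_j=\max_{i\le j}y_i$. Set $t_j=\bar y_j/8$, and define $T$ and $\ell_B$ as in Lemma 1. To the job $B=\{i,\dots,i'\}$ associate the interval $I_B=(\bar y_i,\bar y_{i'})$, which has length $8\ell_B$.

Let $\bar y_j<t<\bar y_{j+1}$. Then $y_j<t<y_{j+1}$, and every job with $t\in I_B$ contains both $j$ and $j+1$. The constraints $j$ and $j+1$ of (17), together with convexity, give

$$
\sum_{B:\,t\in I_B}L_B\varphi(t-c_B)\le4 .
$$

We integrate this over $(\bar y_1,\bar y_p)$. The mean of $|t-c_B|$ over a nonempty $I_B$ is at least $|I_B|/4=2\ell_B$. Jensen's inequality therefore yields $\sum_B8L_B\ell_B\varphi(2\ell_B)\le32T$. By Lemma 1(c),

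$$
y_p-y_1\le8T\le\tfrac{128}3\rho_K\le43\rho_K . \tag{18}
$$

*Step 2: the matrices.* Write $\alpha_{Bj}=y_j-c_B$. The optimality conditions of (17) are

$$
\sum_{j\in B}w_j\sinh(2\alpha_{Bj})=0, \tag{19}
$$

$$
w_j\sum_{B\ni j}\lambda_B\sinh(2\alpha_{Bj})=\mathbf 1_{j=p}-\mathbf 1_{j=1},\qquad
w_j\Big(\mu-\sum_{B\ni j}\lambda_B\sinh^2\alpha_{Bj}\Big)=0 . \tag{20}
$$

In particular, $w_1,w_p>0$. Define $\eta\in\mathbb R^p$ by $\eta_j=\sqrt{w_j}\,e^{-y_j}$. Let $\eta^B$ and $\tilde\eta^B$ be the vectors supported on $B$ with entries $\eta_j$ and $\eta_je^{2\alpha_{Bj}}$, respectively. By (19),

$$
\|\tilde\eta^B\|^2-\|\eta^B\|^2=2e^{-2c_B}\sum_{j\in B}w_j\sinh(2\alpha_{Bj})=0 .
$$

The orthogonal projector $\Pi_B$ onto the span of $\eta^B-\tilde\eta^B$ therefore satisfies $\Pi_B\eta=(\eta^B-\tilde\eta^B)/2$. Set

$$
H_n=\frac{\mu L_n}LI+\frac{L_n}4\sum_{B\text{ a job of }n}\Pi_B .
$$

Each index lies in at most two jobs of a given worker, so the sum of projectors is at most $2I$. Together with $\mu\le L/2$, this proves (i). If $n\in\mathcal R_k$ and $j<k$, then every job of worker $n$ that meets $\{1,\dots,j\}$ is contained in $\{1,\dots,k\}$. This proves (ii).

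*Step 3: the inverse.* Since $(1-e^{2\alpha})/2=-\sinh^2\alpha-\frac12\sinh2\alpha$,

$$
(H\eta)_j=\eta_j\Big(\mu-\sum_{B\ni j}\lambda_B\sinh^2\alpha_{Bj}-\tfrac12\sum_{B\ni j}\lambda_B\sinh(2\alpha_{Bj})\Big).
$$

If $w_j=0$, then $\eta_j=0$. Thus (20) gives $H\eta=\kappa_1e_1-\kappa_pe_p$, where $\kappa_j=\eta_j/(2w_j)>0$ for $j\in\{1,p\}$. It follows that

$$
\eta_1=\kappa_1G_{11}-\kappa_pG_{1p},\qquad\eta_p=\kappa_1G_{1p}-\kappa_pG_{pp}.
$$

From $\eta_p>0$ we obtain $G_{1p}/G_{pp}\ge\kappa_p/\kappa_1$. From

$$
G_{1p}\eta_1-G_{11}\eta_p=\kappa_p\big(G_{11}G_{pp}-G_{1p}^2\big)\ge0
$$

we obtain $G_{1p}/G_{11}\ge\eta_p/\eta_1$. Multiplying these inequalities and using $\kappa_j\eta_j=e^{-2y_j}/2$ gives $G_{1p}^2/(G_{11}G_{pp})\ge e^{-2(y_p-y_1)}$. Now (iii) follows from (18). ∎

*Proof of Theorem 3.* We hide the instance of Lemma 3 among many copies that have no linear term. Let $q=NK+1$, which bounds the number of answered queries plus the output. Fix a unit vector $\chi\in\mathbb R^{2pq}$. For $Y\in\mathbb R^{p\times2pq}$, define

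$$
\bar f_n(Y)=\tfrac12\langle Y,H_nY\rangle-\mathbf 1_{n=1}\,e_1^\top Y\chi .
$$

Let $f_n(x)=\bar f_n(Ux)$, where $U:\mathbb R^d\to\mathbb R^{p\times2pq}$ is a uniformly random linear isometry. Then A1 holds, $P$ is $\mu$-strongly convex, $Ux^\star=Ge_1\chi^\top$ and $P(0)-P^\star=G_{11}/2$.

Condition on the internal randomness of the method. We generate $U$ gradually, keeping it specified only on a subspace $W\subseteq\mathbb R^d$, initially $\{0\}$. Let $\Gamma_1,\dots,\Gamma_q$ be independent $p\times 2pq$ standard Gaussian matrices. There are two operations.

1. When the method chooses a query or output $x\notin W$, take the next unused $\Gamma_i$. Map the normalized projection of $x$ on $W^\perp$ to the normalized projection of $\Gamma_i$ on $(UW)^\perp$. This adds $x$ to $W$ and $\Gamma_i$ to $UW$.
2. When worker $n$ answers a query $x$, the matrix $Y'=\nabla\bar f_n(Ux)$ is already determined. If $Y'\notin UW$, map a uniformly random unit vector of $W^\perp$ to the normalized projection of $Y'$ on $(UW)^\perp$. This adds $Y'$ to $UW$.

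The answers $\bar f_n(Ux)$ and $U^{-1}Y'$, and hence all later queries, are functions of what has been specified. By invariance of the Haar measure and induction, the conditional law of $U$ on $W^\perp$ is always that of a uniform isometry onto $(UW)^\perp$. Both operations sample from this conditional law. Completing $U$ uniformly at the end therefore gives the correct joint distribution of $U$ and the run.

Let $\zeta$ be the projection of $\chi$ on the orthogonal complement of the $pq$ rows of $\Gamma_1,\dots,\Gamma_q$. Then $\Gamma_i\zeta=0$ for all $i$, and $\mathbb E\|\zeta\|^2=1/2$. We claim that, after iteration $k$,

$$
Y\zeta\in E_k\qquad\text{for every }Y\in UW .
$$

Operation 1 preserves this property. If operation 2 occurs at iteration $k$, the query $x$ was issued at an iteration $j<k$, so $(Ux)\zeta\in E_j$ by induction. Lemma 3(ii) gives

$$
Y'\zeta=H_n(Ux)\zeta-\mathbf 1_{n=1}\langle\chi,\zeta\rangle e_1\in E_k,
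$$

which proves the claim.

In particular, $e_p^\top(U\hat x)\zeta=0$. The matrix $\Delta=U(x^\star-\hat x)$ thus satisfies $\langle\Delta,e_p\zeta^\top\rangle=G_{1p}\|\zeta\|^2$. By the Cauchy–Schwarz inequality, $G_{1p}^2\|\zeta\|^4\le\langle\Delta,H\Delta\rangle\,G_{pp}\|\zeta\|^2$. Hence

$$
P(\hat x)-P^\star=\tfrac12\langle\Delta,H\Delta\rangle\ge\|\zeta\|^2\,\frac{G_{1p}^2}{G_{11}G_{pp}}\,\big(P(0)-P^\star\big).
$$

Take expectations and apply Lemma 3(iii). The bound in (a) holds on average over $U$, so it holds for some fixed $U$. Scaling the linear term at the outset gives $\|x^\star\|=R$ and does not affect the argument.

For (b), take $\mu=(43\theta_K)^{-2}$, which is at most $L/2$ by (3). Since $\sinh t\ge t$ for $t\ge0$, Lemma 1(a) applied to $\sigma=\rho/\sqrt\mu$ gives $\rho_K\le\sqrt\mu\,\theta_K=1/43$. Part (a) and strong convexity give an expected error of at least $e^{-2}\mu R^2/4\ge(R/(234\,\theta_K))^2$. ∎

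**Remark 2.** The proof uses only that the number of queries is bounded, and that a query to worker $n$ based on the information of iteration $j$ is not answered before that worker's next report. With a larger $q$, it therefore covers batches of queries. It also covers idling and cancelling jobs, provided that a job started later never finishes earlier. Nor does it help to let the fast workers run during the first round: if the linear term is given to the last worker to answer, then $Y\zeta=0$ on $UW$ until it does.

## VI. Examples

We now express the bounds in wall-clock time for two models of the workers. The computation time of the master is neglected.

### A. Workers with different speeds

Suppose that worker $n$ needs $T_n$ seconds to receive a point and return its gradient. Put

$$
T_{\max}=\max_nT_n,\qquad S=\Big(\sum_nL_nT_n^2\Big)^{1/2}.
$$

**Corollary 1.** *For convex problems with $\|x_0-x^\star\|\le R$, the minimax time to reach expected error $\varepsilon<LR^2/2$ is*

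$$
\Theta\big(T_{\max}+SR/\sqrt\varepsilon\big).
$$

*For $\mu$-strongly convex problems with $L\ge2\mu$, the minimax time to reach expected relative error $\varepsilon\le1/4$ is*

$$
\Theta\big(T_{\max}+\lambda^{-1}\log(1/\varepsilon)\big),\qquad\text{where }\lambda>0\text{ solves }\sum_nL_n\sinh^2(\lambda T_n)=\mu .
$$

*If $\mu T_{\max}^2\le S^2$, this equals $\Theta\big((S/\sqrt\mu)\log(1/\varepsilon)\big)$. All implied constants are universal.*

*Proof.* Let $t_k$ be the time of iteration $k$, so that $t_0=0$ and $t_1=T_{\max}$. Then $t_k-t_{s_k^n}\ge T_n$ and $t_{k+1}-t_{s_k^n+1}\le2T_n$. Let $\lambda>0$ solve $\sum_nL_n\varphi(\lambda T_n)=1$; for $\varphi(t)=t^2$, this means $\lambda=1/S$. Apply Lemma 1(a) to $\sigma_k=\lambda(t_{k+1}-t_1)/2$ and Lemma 1(b) to $\sigma_k=\lambda t_k$. If $K$ is the last iteration by time $t\ge T_{\max}$, we obtain

$$
\lambda(t-T_{\max})/2\le\gamma_K\le\lambda t .
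$$

Theorems 1–3 now give the upper bounds and the $\varepsilon$-dependent lower bounds.

To see that time $T_{\max}$ is necessary, take $f_n(x)=L_n\|x\|^2/2$ and add $\pm LR\langle e_1,x\rangle$ to the loss of the slowest worker. Before that worker answers, the error averaged over the two signs is at least the initial error $LR^2/2$.

For the last claim, $\sinh t\ge t$ gives $\lambda\le\sqrt\mu/S$, so $\lambda T_n\le1$ for all $n$. Then $\sinh(\lambda T_n)\le\lambda T_n\sinh1$ gives $\lambda\ge\sqrt\mu/(S\sinh1)$. ∎

A method that waits for all workers in every round is subject to the same lower bounds with every $T_n$ replaced by $T_{\max}$. At high accuracy, the gain from asynchrony on convex problems is therefore of the exact order $T_{\max}\sqrt L/S$. For equal $L_n$, this is the ratio of the largest computation time to the root mean square time. It approaches $\sqrt N$ when there is one severe straggler.

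### B. Fluctuating computation times

Let iteration $k$ occur at an arbitrary time $t_k$, and let $K$ be the last iteration by time $t>t_1$. With $t_{K+1}:=t$, the length $\ell_B$ is the duration of job $B$, truncated at time $t$.

**Corollary 2.** *Under A1–A2, Rule C gives*

$$
P(x_K)-P^\star\le\frac{768^2\,\|x_0-x^\star\|^2}{(t-t_1)^3}\sum_BL_B\ell_B^3 .
$$

*Proof.* Multiply all times by $c=\big((t-t_1)/\sum_BL_B\ell_B^3\big)^{1/2}$. The hypothesis of Lemma 1(c) then holds for $\varphi(t)=t^2$, so $\theta_K\ge3c(t-t_1)/16$. Apply Theorem 2. ∎

Suppose, for example, that all durations are independent copies of a positive random variable $\ell$ with finite third moment. By the strong law of large numbers, $\sum_BL_B\ell_B^3/t\to L\,\mathbb E[\ell^3]/\mathbb E[\ell]$ almost surely. Asymptotically, the guarantee is that of an accelerated method with iterations of duration $O\big((\mathbb E[\ell^3]/\mathbb E[\ell])^{1/2}\big)$, whatever the number of workers. A synchronous round lasts as long as the largest of $N$ durations, whose mean grows as $\log N$ for the exponential distribution. For large $N$, asynchrony thus improves the optimal rate even when the workers are statistically identical.

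## VII. Discussions and conclusion

We have characterized the minimax convergence rate of the parameter server on each individual schedule, for convex and for strongly convex problems. The delays affect this rate only through the clocks (2), up to universal constants. An online method with the iteration cost of PIAG attains it, and neither randomization nor advance knowledge of the delays improves its order.

The constants in our bounds are far apart, and we have not tried to optimize them. The lower bound concerns high-dimensional problems, schedules fixed in advance, and workers that return values and gradients. We leave open the corresponding characterization for noisy gradients, for non-Euclidean distance functions, and for workers that solve local subproblems.
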